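\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{restated}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}^2}}
\newcommand{\SSr}{\#^r(S^1\times S^2)}
\newcommand{\dKh}{\mathrm{Kh}_t}
\newcommand{\Lh}{\mathrm{Kh}_{\mathrm{Lee}}}
\newcommand{\Fil}{\mathcal{F}}
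\newcommand{\FT}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[The adjunction inequality for Rasmussen's invariant]{A short proof of the adjunction inequality\\ for Rasmussen's invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu, Marengon, Sarkar and Willis extended Rasmussen's invariant to null-homologous links in connected sums of $S^1\times S^2$, and proved an adjunction inequality for it. We give a short proof of their theorem that uses only Khovanov--Lee homology in $S^3$. We compute the invariant of the alternately oriented torus link $T(n,kn)$ by a single induction on $n$, resolving the crossings of the inverse twist in a diagram of the unlink. The case of odd $n$ then gives invariance under handle slides. Neither infinite twist complexes nor Hochschild homology are needed.
\end{abstract}
\maketitle
\tableofcontents

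\section{Introduction}\label{sec:intro}

In \cite{Ras}, Rasmussen used Lee's deformation \cite{Lee} of Khovanov homology \cite{Kh} to define a knot invariant $s$ that bounds the genus of surfaces in $B^4$. Beliakova and Wehrli \cite{BW} extended it to links. Manolescu, Marengon, Sarkar and Willis \cite{MMSW} then defined $s$ for null-homologous links in $M_r=\SSr$, and proved an adjunction inequality for cobordisms in blow-ups of $I\times M_r$. Their argument deforms the infinite twist complexes of Rozansky \cite{Roz} and Willis \cite{Wil}, and interprets the result as Hochschild homology over the arc algebra.

In this paper we construct the invariant and prove the inequality using only basic facts about links in $S^3$. Present $M_r$ as $0$-surgery on an unlink $U=U_1\cup\dots\cup U_r$ bounding disjoint disks $\Delta_1,\dots,\Delta_r$. Any link in $M_r$ can be isotoped into $S^3\setminus U$. For $L\subset S^3\setminus U$ and $\vec k\in\Z^r$, let $L(\vec k)\subset S^3$ be the result of giving $L$ exactly $k_i$ right-handed full twists along each $\Delta_i$.

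\begin{theorem}\label{thm:invariant}
If $L$ is null-homologous in $M_r$, then $s(L(\vec k))$ takes a constant value $s(L)$ once all the $k_i$ are large. This value depends only on the isotopy class of $L$ in $M_r$.
\end{theorem}

The invariant of \cite{MMSW} is also computed by $L(\vec k)$ for large $\vec k$ \cite[Theorem 1.4]{MMSW}, so the two agree. We quote this only to match the definitions when $r>0$; no proof below depends on a result of \cite{MMSW}. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $r,b\geq0$, and let $Z=(I\times M_r)\#(\#^b\bCP)$, with exceptional spheres $C_1,\dots,C_b$. Let $\Sigma\subset Z$ be an oriented cobordism from $L_1$ to $L_2$, where both links are null-homologous in $M_r$ and every component of $\Sigma$ meets $L_2$. If $[\Sigma]=0$ in $H_2(Z,\partial Z)$, or more generally if $|\Sigma\cdot C_j|\leq1$ for all $j$, then
\begin{equation}\label{eq:main}
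s(L_1)-s(L_2)\geq\chi(\Sigma).
\end{equation}
\end{theorem}

For $[\Sigma]=0$ this is \cite[Theorem 6.10]{MMSW}, the strongest form of the inequality in that paper. The case $r=0$ is their Theorem 1.8, and the case $b=0$, read from the other end of $I$, is their Theorem 1.5. Its best-known consequence is that the approach to the smooth Poincar\'e conjecture proposed in \cite{FGMW} fails for Gluck twists.

\begin{corollary}[\cite{MMSW}]\label{cor:gluck}
Let $X$ be $\#^b\bCP$ or a Gluck twist of $S^4$. If a link $L\subset S^3$ bounds a null-homologous oriented surface $\Sigma\subset X\setminus B^4$ without closed components, then $s(L)\leq1-\chi(\Sigma)$. If $X$ is a Gluck twist and $\Sigma$ consists of disks, then $s(L)=1-|L|$.
\end{corollary}

As in \cite{MMSW}, everything rests on one family of torus links. Let $A_n(k)$ be the closure of $k$ right-handed full twists on $n$ strands, with the strands oriented alternately up and down.

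\begin{theorem}\label{thm:torus}
For all $n\geq0$ and $k\geq1$, we have $s(A_n(k))=1-n$.
\end{theorem}

This value is known. Apart from the Hochschild homology proof for even $n$ in \cite{MMSW}, the proofs we know of follow an induction scheme of Sto\v si\'c \cite{Sto}. He computed the top Khovanov group of $T(2p,2kp)$, from which the even case can be read off, and Tagami \cite{Tag} found the top degree for odd $n$. Ren \cite{Ren} computed $s$ for all torus links with all orientations, and so obtained an adjunction inequality in every homology class. Ren and Willis \cite{RW} applied the scheme to cables, and Nahm \cite{Nahm} recently gave its most economical version. These arguments remove the crossings of the twist one at a time. They therefore induct over the closures of all the braids $(\sigma_1\cdots\sigma_{n-1})^a\sigma_1\cdots\sigma_i$. At each step one must identify the unoriented resolution with an earlier member of the family, and estimate the grading shift in the exact triangle.

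Our proof never resolves a crossing of the twist. We compose the twist with its inverse, which gives an unlink, and resolve the crossings of the \emph{inverse}. One resolution is $A_n(k)$. Each of the others is some $A_{n'}(k)$ with $n'<n$, together with trivial circles. Thus the induction is on $n$ alone, there are no auxiliary links, and the only estimate needed is that one grading shift is positive. The second simplification is that sliding a strand over $U_i$ differs from twisting along $\Delta_i$ by a full twist on an odd number of strands. Hence the odd case of Theorem~\ref{thm:torus} implies Theorem~\ref{thm:invariant}, with no further homological algebra.

To our knowledge these two arguments are new. The reduction of the inequality to torus links, and the deductions of Corollaries~\ref{cor:gluck} and~\ref{cor:fillings}, follow \cite{MMSW}. The use of monotonicity to prove stabilization appears in \cite[Section 3.1]{Ren}. We do not reprove the results of \cite{MMSW} on the homology groups of links in $M_r$, or their explicit bound on how large $\vec k$ must be; the inequality requires neither.

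\medskip
{\bf Organization of the paper.} Section~\ref{sec:background} lists the facts we use about links in $S^3$. Section~\ref{sec:torus} proves Theorem~\ref{thm:torus}. Section~\ref{sec:adj} proves Theorem~\ref{thm:main} for $r=0$, and Corollary~\ref{cor:gluck}. Section~\ref{sec:Mr} proves Theorem~\ref{thm:invariant} and the general case of Theorem~\ref{thm:main}. Section~\ref{sec:problems} contains two questions.

\section{Lee's deformation in $S^3$}\label{sec:background}

\subsection{Notation and conventions}
\begin{itemize}
\item $\F$ is any field of characteristic different from $2$.
\item Links and surfaces are smooth and oriented. We write $|L|$ for the number of components of $L$, $-L$ for its mirror reverse, $\sqcup$ for split union, and $O$ for the unknot.
\item $\FT_n=(\sigma_1\cdots\sigma_{n-1})^n$ is the right-handed full twist. The \emph{turnback} $e_i$ is the crossingless tangle with a cap and a cup in positions $i$ and $i+1$.
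\item $\dKh^{h,q}(L)$ is the Khovanov homology over $\F[t]$ associated with the Frobenius algebra $\F[t][x]/(x^2-t)$; see \cite{BN,Kh2}. The quantum degrees of $1,x,t$ are $1,-1,-4$.
\item $\Lh^h(L)$ is Lee homology, obtained by setting $t=1$ in the complex. The subspace $\Fil^q\Lh^h(L)$ consists of the classes represented by combinations of generators of quantum degree at least $q$.
\end{itemize}

Lee's differential preserves the quantum degree modulo $4$, and a Lee cycle supported in one residue class becomes homogeneous when we insert powers of $t$. Therefore
\begin{equation}\label{eq:filtration}
\Fil^q\Lh^h(L)=\text{the image of }\bigoplus_{q'\geq q}\dKh^{h,q'}(L)\text{ under }t\mapsto1.
\end{equation}

\subsection{Properties of the $s$-invariant}
We use the following results of \cite{Lee,Ras,BW}.
\begin{itemize}
\item[(K1)] $\Lh(L)$ has a basis of classes $\s_o$, indexed by the orientations $o$ of the underlying link, each lying in a single homological degree. The class $\s_L$ of the given orientation lies in degree $0$. An isotopy induces a filtered isomorphism that preserves these classes up to nonzero scalars. The invariant
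\[s(L)=1+\max\{q\mid \s_L\in\Fil^q\Lh^0(L)\}\]
is unchanged when all components are reversed. In particular, $s(\varnothing)=1$.
\item[(K2)] The complex of $L\sqcup L'$ is the tensor product of those of $L$ and $L'$, and $\s_{L\sqcup L'}=\s_L\otimes\s_{L'}$ up to a nonzero scalar. Hence $s(L\sqcup L')=s(L)+s(L')-1$.
\item[(K3)] An oriented planar saddle from $L'$ to $L$ induces a map $\dKh(L')\to\dKh(L)$ of bidegree $(0,-1)$. If the saddle splits one component into two, then every orientation $o'$ of $L'$ induces an orientation $o$ of $L$, and the map on Lee homology sends $\s_{o'}$ to a nonzero multiple of $\s_o$. See \cite[Proposition 4.1]{Ras}.
\item[(K4)] If $\Sigma\subset I\times S^3$ is a cobordism from $L_1$ to $L_2$ and every component of $\Sigma$ meets $L_2$, then $s(L_1)-s(L_2)\geq\chi(\Sigma)$. (This is usually stated with the ends exchanged; reflect $I$.) In particular, an oriented band move changes $s$ by at most one.
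\end{itemize}

\section{The $s$-invariant of the link $A_n(k)$}\label{sec:torus}

Fix $k\geq1$, and write $A_n=A_n(k)$ and $T=\FT_n^k$. The odd-numbered strands of $T$ point up and the others point down.

\subsection{The induction hypothesis}
For any link $L$, put
\[V(L)=\Lh^0(L),\qquad W(L)=\Fil^{1-|L|}V(L).\]

\begin{definition}\label{def:extremal}
The link $L$ is \emph{extremal} if
\begin{itemize}
\item[(a)] $\dKh^h(L)=0$ for all $h>0$;
\item[(b)] $V(L)=\Fil^{-|L|}V(L)$ and $V(L)=\F\s_L\oplus W(L)$.
\end{itemize}
\end{definition}

By (b), an extremal link has $s(L)=1-|L|$. The empty link is extremal. If $L$ is extremal, then so is $L\sqcup O$: this follows from (K2), because
\[W(L\sqcup O)=(V(L)\otimes1)\oplus(W(L)\otimes x),\qquad \s_{L\sqcup O}=\s_L\otimes(x\pm1).\]

For a product $\delta$ of turnbacks on $n$ strands, let $L(\delta)$ be the closure of $T\delta$. We orient it by the checkerboard coloring of the complement of $\delta$ that agrees with the given orientation on $T$. The saddles that insert or delete a turnback are then oriented. The next lemma is the familiar observation that turnbacks slide through full twists; compare \cite{Roz}.

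\begin{lemma}\label{lem:turnback}
If $\delta$ is a nonempty product of turnbacks, then $L(\delta)$ is isotopic to the split union of an unlink and $A_{n'}$, for some $n'<n$.
\end{lemma}

\begin{proof}
The closure of $\delta$ is a collection of disjoint circles in a planar annulus, and $L(\delta)$ is obtained from it by giving the thickened annulus $k$ full twists. The contractible circles form an unlink, which can be shrunk into a ball away from the other circles. The $n'$ essential circles are parallel and alternately oriented, so they become $A_{n'}$. A radial arc passing between the cap and the cup of a turnback meets the circles in $n-2$ points, so $n'\leq n-2$.
\end{proof}

\subsection{Resolving the inverse twist}

\begin{restated}{Theorem}{thm:torus}
For all $n\geq0$ and $k\geq1$, we have $s(A_n(k))=1-n$.
\end{restated}

\begin{proof}
We show by induction on $n$ that $A_n$ is extremal. This is true for $A_0=\varnothing$ and $A_1=O$, so let $n\geq2$. By Lemma~\ref{lem:turnback} and the induction hypothesis, $L(\delta)$ is extremal for every nonempty product $\delta$ of turnbacks.

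For $1\leq i<n$, the link $L_i=L(e_i)$ has $n-1$ components. Let $\phi_i$ be the map induced by the saddle from $L_i$ to $A_n$ that deletes the turnback. Write
\[V=V(A_n),\quad W=W(A_n),\quad \s=\s_{A_n},\quad V_i=\phi_i(V(L_i)),\quad W_i=\phi_i(W(L_i)).\]

\smallskip
\emph{Step 1: $A_n$ satisfies \textup{(a)}, and}
\begin{equation}\label{eq:sums}
V=\Fil^{-n}V=\sum_iV_i,\qquad W=\sum_iW_i.
\end{equation}

Let $D$ be the closure of the braid word $TT^{-1}$, oriented alternately. It is a diagram of an unlink, so $\dKh(D)$ is concentrated in homological degree $0$. Expand the complex of $D$ as a cube over the crossings of $T^{-1}$ only. For a set $S$ of these crossings, let $\delta_S$ be the result of replacing the crossings in $S$ by turnbacks and smoothing the others vertically. The crossings are left-handed, so the vertical smoothing is the $1$-smoothing. Thus the edges of the cube delete turnbacks, and its last vertex, $S=\varnothing$, is the diagram of $A_n$.

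The vertex $S$ contributes the complex of $L(\delta_S)$, shifted up in homological degree by $m-|S|$, where $m$ is the number of crossings of $T^{-1}$ that are positive in $D$. A left-handed crossing between oppositely directed strands is positive, so $m>0$. Filtering by $|S|$ gives a spectral sequence
\[E_1^{-a,h}=\bigoplus_{|S|=a}\dKh^h(L(\delta_S))\ \Longrightarrow\ \dKh^{m-a+h}(D),\qquad d_p\colon E_p^{-a,h}\to E_p^{-a+p,\,h-p+1}.\]

Consider $E_1^{0,h}=\dKh^h(A_n)$ for $h\geq0$. No differential leaves this group, and none of it survives, since $m+h>0$. The differential $d_p$ arrives from $E_p^{-p,\,h+p-1}$. By (a) for the links $L(\delta_S)$, that group is zero unless $h=0$ and $p=1$. It follows that $\dKh^h(A_n)=0$ for $h>0$, and that $d_1$ maps onto $\dKh^0(A_n)$. The vertices with $|S|=1$ are copies of the diagrams $L_i$, and on them $d_1=\pm\phi_i$. Hence
\[\dKh^0(A_n)=\sum_i\phi_i\bigl(\dKh^0(L_i)\bigr).\]
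Each $\phi_i$ is homogeneous of quantum degree $-1$, so \eqref{eq:filtration} gives
\[\Fil^qV=\sum_i\phi_i\bigl(\Fil^{q+1}V(L_i)\bigr)\qquad\text{for all }q.\]
By (b) for $L_i$, the right side is $\sum V_i$ for every $q\leq-n$. For $q=1-n$ it is $\sum W_i$. This proves \eqref{eq:sums}.

\smallskip
\emph{Step 2: $V=\F\s\oplus W$.}

Let $B$ be the basis of $V$ formed by the classes $\s_o$ of degree $0$. Let $B_i\subset B$ consist of those for which strands $i$ and $i+1$ have opposite directions. The orientations of $L_i$ correspond exactly to the orientations of $A_n$ with this property. So, by (K3), $\phi_i$ is injective on Lee homology and $V_i$ is the span of $B_i$. From (b) for $L_i$ we get
\[V_i=\F\s\oplus W_i.\]
Together with \eqref{eq:sums}, this shows that $V=\F\s+W$. It remains to prove that $\s\notin W$.

Let $\lambda_i\colon V_i\to\F$ be the linear map with $\lambda_i(\s)=1$ and $\lambda_i(W_i)=0$. We claim that $\lambda_i$ and $\lambda_j$ agree on $V_i\cap V_j$. For $i<j$, consider the extremal link $L_{ij}=L(e_ie_j)$, which has $n-2$ components. Deleting its two turnbacks, in either order, gives the same map $\psi\colon V(L_{ij})\to V$. By (K3), the image of $\psi$ is the span of $B_i\cap B_j$, which is $V_i\cap V_j$. Therefore
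\[V_i\cap V_j=\F\s+\psi(W(L_{ij})).\]
A splitting saddle adds one component and lowers the filtration by at most one, so it carries $W(L_{ij})$ into $W(L_i)$, respectively $W(L_j)$. Thus $\psi(W(L_{ij}))\subset W_i\cap W_j$, and the claim follows.

Since $V=\sum V_i$, the sets $B_i$ cover $B$. Define $\lambda\colon V\to\F$ on basis elements by $\lambda(\s_o)=\lambda_i(\s_o)$, for any $i$ with $\s_o\in B_i$. By the claim, $\lambda$ is well defined and extends every $\lambda_i$. Then $\lambda(\s)=1$, whereas $\lambda$ vanishes on $W=\sum W_i$. Hence $\s\notin W$, and $A_n$ is extremal.
\end{proof}

Normalizing by a Lee class, as in Step 2, avoids all computation of signs. Sano \cite{Sano} uses Lee classes in a similar spirit to fix the signs of cobordism maps.

\begin{remark}
The same proof applies to cables. Let $K$ be a knot with a diagram having $c$ crossings, all negative, and let $K_n$ be its alternately oriented $(+1)$-framed $n$-cable, with $n$ odd. Then $K_n$ is the blackboard cable with $T=\FT_n^{c+1}$ inserted. Replace the filtration levels $-|L|$ and $1-|L|$ in the definition of an extremal link by $s(K)-|L|$ and $s(K)+1-|L|$. The base case $K_1=K$ is extremal in this sense. Step 1 needs only that $\dKh^h(D)=0$ for $h\geq m$. This still holds for $n\geq3$, because $D$ now represents the blackboard cable, which has $c\lfloor n^2/2\rfloor$ positive crossings, while $m=(c+1)\lfloor n^2/2\rfloor$. The rest is unchanged, and we obtain $s(K_n)=s(K)+1-n$. This is the result of Ren and Willis \cite{RW} that is reproved in \cite[Theorem 3]{Nahm}.
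\end{remark}

\section{Adjunction in $\#^b\bCP$}\label{sec:adj}

\subsection{Removing the exceptional spheres}
We state the reduction from \cite{MMSW} for all $r$, since we will use it twice.

\begin{lemma}\label{lem:reduction}
Fix $r\geq0$. Suppose that $s$ is an isotopy invariant of null-homologous links in $M_r$ that satisfies \eqref{eq:main} when $b=0$. Suppose also that $s(L\sqcup J)=s(L)+s(J)-1$ whenever $J$ lies in a ball disjoint from $L$, where $s(J)$ is computed in $S^3$. Then Theorem~\ref{thm:main} holds for this $r$ and all $b$.
\end{lemma}

\begin{proof}
Make $\Sigma$ transverse to $C_j$, and let $n_j$ be the number of intersection points. A thin tubular neighborhood of $C_j$ is a blown-up four-ball, which $\Sigma$ meets in $n_j$ disk fibers. Their boundary $J_j\subset S^3$ consists of $n_j$ fibers of the positive Hopf fibration, and the numbers of fibers oriented each way differ by at most one. Fibers can be permuted by an isotopy, so $J_j$ is isotopic to $A_{n_j}(1)$ or its reverse. By Theorem~\ref{thm:torus}, $s(J_j)=1-n_j$.

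Deleting these neighborhoods from $Z$ leaves $I\times M_r$ with $b$ balls removed. Join the balls to $\{0\}\times M_r$ by disjoint arcs that miss $\Sigma$, and delete neighborhoods of the arcs as well. What remains is a copy of $I\times M_r$, containing a cobordism $\Sigma^\circ$ from $L_1\sqcup J_1\sqcup\dots\sqcup J_b$ to $L_2$. It is $\Sigma$ with $\sum n_j$ disks removed, so each of its components meets $L_2$. Therefore
\[s(L_1)-\sum_j n_j-s(L_2)=s(L_1\sqcup J_1\sqcup\dots\sqcup J_b)-s(L_2)\geq\chi(\Sigma^\circ)=\chi(\Sigma)-\sum_j n_j.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=0$]
The hypotheses of Lemma~\ref{lem:reduction} are (K4) and (K2).
\end{proof}

\begin{corollary}\label{cor:twist}
Let $L'\subset S^3$ be obtained from $L$ by a right-handed full twist along a disk $\Delta$ with $|L\cdot\Delta|\leq1$. Then $L$ is joined to $L'$ by a concordance $\Sigma\subset(I\times S^3)\#\bCP$ with $|\Sigma\cdot C_1|\leq1$. In particular, $s(L')\leq s(L)$.
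\end{corollary}

\begin{proof}
Attach a $(-1)$-framed two-handle to $I\times S^3$ along $\{1\}\times\partial\Delta$, and take $\Sigma=I\times L$. The new outgoing boundary is $(S^3,L')$. The exceptional sphere is the union of the core of the handle with a pushed-in copy of $\Delta$, so $|\Sigma\cdot C_1|=|L\cdot\Delta|$. Apply \eqref{eq:main} with $\chi(\Sigma)=0$.
\end{proof}

\subsection{Gluck twists}

\begin{proof}[Proof of Corollary~\ref{cor:gluck}]
For $X=\#^b\bCP$, delete a second ball and apply \eqref{eq:main} with $L_1=\varnothing$ and $L_2=L$. If $X$ is a Gluck twist, then $X\#\bCP\cong\bCP$ and $X\#\CP\cong\CP$; see \cite[Exercise 5.2.7(b)]{GS}. Blowing up $X$ away from $\Sigma$ therefore gives $s(L)\leq1-\chi(\Sigma)$. Doing the same in $\overline X$ gives $s(-L)\leq1-\chi(\Sigma)$.

If $\Sigma$ consists of $\ell=|L|$ disks, both $s(L)$ and $s(-L)$ are thus at most $1-\ell$. On the other hand, $L\sqcup-L$ bounds $\ell$ annuli in $B^4$. Puncturing each annulus gives a cobordism from $L\sqcup-L$ to the $\ell$-component unlink, of Euler characteristic $-\ell$. By (K2) and (K4), $s(L)+s(-L)\geq2-2\ell$. Hence $s(L)=1-\ell$.
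\end{proof}

\section{The $s$-invariant in $\SSr$}\label{sec:Mr}

Let $U^*=U_1^*\cup\dots\cup U_r^*$ be the cores of the surgery tori, so that $M_r\setminus U^*=S^3\setminus U$. A link $L\subset S^3\setminus U$ is null-homologous in $M_r$ exactly when $L\cdot\Delta_i=0$ for all $i$. Twisting along the disks is a diffeomorphism $\tau_{\vec k}$ of $S^3\setminus U$, and $L(\vec k)=\tau_{\vec k}(L)$. We write $\vec u_i$ for the $i$th standard basis vector of $\Z^r$.

\subsection{Defining the invariant}

\begin{lemma}\label{lem:stable}
If $L\subset S^3\setminus U$ is null-homologous in $M_r$, then $s(L(\vec k))$ is non-increasing in each $k_i$ and bounded below.
\end{lemma}

\begin{proof}
Monotonicity is Corollary~\ref{cor:twist}. If $L$ meets $\Delta_i$, then two of the intersection points have opposite signs. An oriented band move along an arc in $\Delta_i$ removes both. After some number $c$ of such moves, all in $S^3\setminus U$, we reach a link $L_0$ that misses every $\Delta_i$. Applying $\tau_{\vec k}$, we see that $L(\vec k)$ is $c$ band moves away from $L_0(\vec k)=L_0$. So $s(L(\vec k))\geq s(L_0)-c$ by (K4).
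\end{proof}

We define $s(L)=\min_{\vec k}s(L(\vec k))$. By Lemma~\ref{lem:stable}, $s(L)=s(L(\vec k))$ as soon as all the $k_i$ are large. For the moment, this is an invariant of links in $S^3\setminus U$.

\subsection{Handle slides and cobordisms}
When a strand of $L$ passes through $U_i^*$, the link changes by a \emph{slide over $U_i$}, that is, by a band sum in $S^3\setminus U$ with a $0$-framed longitude of $U_i$.

\begin{lemma}\label{lem:slide}
Let $L$ be null-homologous in $M_r$, and let $L'$ be obtained from $L$ by a slide over $U_i$. Then $L'(\vec k+\vec u_i)$ is obtained from $L(\vec k)$ by a right-handed full twist along a disk $\Delta$ with $|L(\vec k)\cdot\Delta|=1$.
\end{lemma}

\begin{proof}
Shrink the band by an isotopy of $S^3\setminus U$, pulling an arc of $L$ along with it, until the arc lies next to the longitude. Turn the arc perpendicular to the plane of $\Delta_i$. Near $\Delta_i$, the link $L$ is now a trivial braid on $n+1$ strands: the first $n$ pass through $\Delta_i$, and the last is our arc, which passes just outside $U_i$. In $L'$, the last strand is replaced by a helix that winds once around the others.

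The arc can be turned to point either up or down, and the two resulting helices have opposite handedness. Choose the right-handed one, which is the braid
\[\beta=\sigma_n\cdots\sigma_2\sigma_1\sigma_1\sigma_2\cdots\sigma_n.\]
With $\FT_n$ acting on the first $n$ strands, we have $\FT_n\beta=\FT_{n+1}$. So where $L(\vec k)$ contains $\FT_n^{k_i}$, the link $L'(\vec k+\vec u_i)$ contains
\[\FT_n^{k_i+1}\beta=\FT_n^{k_i}\FT_{n+1},\]
and the two links agree elsewhere. The signed count of the first $n$ strands is $0$, so that of all $n+1$ strands is $\pm1$.
\end{proof}

\begin{proposition}\label{prop:cylinder}
Let $L_1,L_2\subset S^3\setminus U$ be null-homologous in $M_r$, and let $\Sigma\subset I\times M_r$ be a cobordism from $L_1$ to $L_2$, every component of which meets $L_2$. Then $s(L_1)-s(L_2)\geq\chi(\Sigma)$.
\end{proposition}

\begin{proof}
After a perturbation, $\Sigma$ meets $I\times U^*$ transversely, in finitely many points lying at distinct regular levels of the projection $\Sigma\to I$. Thus $\Sigma$ is a composition of cobordisms in $I\times(S^3\setminus U)$ and traces of slides. Let $a_i$ be the number of slides over $U_i$. All the intermediate links are null-homologous in $M_r$.

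Choose $\vec k$, and transfer the pieces to $S^3$ in order. To a piece in $I\times(S^3\setminus U)$, apply the twist diffeomorphism for the current vector of twists. Replace the trace of a slide over $U_i$ by the concordance given by Lemma~\ref{lem:slide} and Corollary~\ref{cor:twist}, and add $\vec u_i$ to the current vector. The new pieces compose to a cobordism from $L_1(\vec k)$ to $L_2(\vec k+\vec a)$ in a blow-up of $I\times S^3$. It is diffeomorphic to $\Sigma$, each of its components meets the outgoing end, and its intersection number with each exceptional sphere is $\pm1$. The case $r=0$ of Theorem~\ref{thm:main} gives
\[s(L_1(\vec k))-s(L_2(\vec k+\vec a))\geq\chi(\Sigma).\]
Now take all the $k_i$ large.
\end{proof}

\begin{restated}{Theorem}{thm:invariant}
If $L$ is null-homologous in $M_r$, then $s(L(\vec k))$ takes a constant value $s(L)$ once all the $k_i$ are large. This value depends only on the isotopy class of $L$ in $M_r$.
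\end{restated}

\begin{proof}
The first statement follows from Lemma~\ref{lem:stable}. For the second, apply Proposition~\ref{prop:cylinder} to the trace of an isotopy and to the trace of its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Lemma~\ref{lem:reduction}. Isotopy invariance is Theorem~\ref{thm:invariant}, and the case $b=0$ is Proposition~\ref{prop:cylinder}. A link $J$ in a ball can be moved off the disks $\Delta_i$. Then $(L\sqcup J)(\vec k)=L(\vec k)\sqcup J$, and the split union formula follows from (K2).
\end{proof}

\subsection{Genus bounds in the two fillings}
Let $F_{p,p}\subset S^1\times S^2$ consist of $2p$ fibers $S^1\times\{\mathrm{pt}\}$, with $p$ oriented each way. Its twisted versions are the links $A_{2p}(k)$. So Theorem~\ref{thm:torus} gives $s(F_{p,p})=1-2p$, which is \cite[Theorem 1.6]{MMSW}. We also recover the genus bounds of \cite[Theorem 1.15]{MMSW}.

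\begin{corollary}\label{cor:fillings}
Let $L\subset M_r$ be a nonempty null-homologous link bounding an oriented surface $\Sigma$ of genus $g$, without closed components.
\begin{itemize}
\item If $\Sigma\subset\natural^r(B^2\times S^2)$, then $s(L)\leq1-\chi(\Sigma)\leq2g+|L|-1$.
\item If $\Sigma\subset\natural^r(S^1\times B^3)$, then $-s(-L)\leq2g+|L|-1$.
\end{itemize}
\end{corollary}

\begin{proof}
In the first case the intersection form of the filling vanishes, so $[L]=0$ implies $[\Sigma]=0$. Hence $\Sigma$ meets the $i$th core sphere in $2p_i$ points, half of each sign. Join the spheres by arcs missing $\Sigma$, and delete a neighborhood of the union. This leaves a cobordism in $I\times M_r$ from a link $J$ to $L$, where $J$ consists of $F_{p_i,p_i}$ in the $i$th summand for each $i$. Its Euler characteristic is $\chi(\Sigma)-2\sum p_i$. By (K2) and Theorem~\ref{thm:torus}, $s(J)=1-2\sum p_i$. Now apply \eqref{eq:main}.

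In the second case $\Sigma$ can be pushed off the one-dimensional spine, into $I\times M_r$. Suppose it has $c$ components. Mirror it and puncture each component. This gives a cobordism from $-L$ to a $c$-component unlink, of Euler characteristic $c-2g-|L|$. By \eqref{eq:main}, $s(-L)-(1-c)\geq c-2g-|L|$, as required.
\end{proof}

\section{Open problems}\label{sec:problems}

Section~\ref{sec:torus} relies on the Lee class of $A_n(k)$ lying in the top homological degree. For less balanced orientations it lies lower, and our argument does not reach it.

\begin{question}
Can resolving the inverse twist also give Ren's formula \cite{Ren} for $s(T(n,n))$ with an arbitrary orientation?
\end{question}

The construction in Section~\ref{sec:Mr} uses only split unions, the cobordism inequality and the numbers $s(A_n(1))$. It therefore applies to any integer-valued link invariant with the same three properties.

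\begin{question}
Which other link invariants satisfy the split union formula in \textup{(K2)} and the inequality \textup{(K4)}, and take the value $1-n$ on $A_n(1)$ and its reverse for all $n$?
\end{question}

\begin{thebibliography}{MMSW23}

\bibitem[BN05]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BW08]{BW} A. Beliakova and S. Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. \textbf{60} (2008), 1240--1266.

\bibitem[FGMW10]{FGMW} M. Freedman, R. Gompf, S. Morrison and K. Walker, \emph{Man and machine thinking about the smooth $4$-dimensional Poincar\'e conjecture}, Quantum Topol. \textbf{1} (2010), 171--208.

\bibitem[GS99]{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

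\bibitem[Kho00]{Kh} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho06]{Kh2} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[Lee05]{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[MMSW23]{MMSW} C. Manolescu, M. Marengon, S. Sarkar and M. Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023), 231--311; arXiv:1910.08195.

\bibitem[Nah26]{Nahm} G. Nahm, \emph{The Rasmussen $s$-invariant and exotic $4$-manifolds}, arXiv:2602.20138.

\bibitem[Ras10]{Ras} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Ren23]{Ren} Q. Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

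\bibitem[RW24]{RW} Q. Ren and M. Willis, \emph{Khovanov homology and exotic $4$-manifolds}, arXiv:2402.10452.

\bibitem[Roz10]{Roz} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[San21]{Sano} T. Sano, \emph{Fixing the functoriality of Khovanov homology: a simple approach}, J. Knot Theory Ramifications \textbf{30} (2021).

\bibitem[Sto09]{Sto} M. Sto\v si\'c, \emph{Khovanov homology of torus links}, Topology Appl. \textbf{156} (2009), 533--541; arXiv:math/0606656.

\bibitem[Tag12]{Tag} K. Tagami, \emph{The maximal degree of the Khovanov homology of a cable link}, arXiv:1202.5393.

\bibitem[Wil18]{Wil} M. Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, arXiv:1812.06584.

\end{thebibliography}

\end{document}
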